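\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cun}{\mathrm{Ch}^{un}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calK}{\mathcal{K}}

\title{Homology of dendroidal sets as cellular homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\v{s}i\'{c} and Nikolaus proved that the homology and cohomology of a dendroidal set $X$ agree with those of its associated spectrum $\calK(X)$. We give a short and elementary proof of this theorem. For normal $X$ the skeleta of $X$ define a cell structure on $\calK(X)$, and we construct a natural chain homotopy equivalence from the chain complex of $X$ to the cellular chain complex. The normalized chain complex turns out to be isomorphic to the cellular one.
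\end{abstract}

\section{Introduction}

There is a classical way to see that a simplicial set has the same homology as its geometric realization. The realization has one cell for each non-degenerate simplex, the cellular boundary is the alternating sum of the faces, and the degenerate simplices do not contribute to homology. In this paper we carry this argument over from simplices to trees.

Replacing linear orders by trees leads to the dendroidal sets of Moerdijk and Weiss (\cite{MW07}, \cite{MW09}). The role of the realization is played by a connective spectrum $\calK(D)$, which was attached to a dendroidal set $D$ in \cite{BN14} and \cite{Nik} following Heuts \cite{Heuts}. In \cite{BN15} Ba\v{s}i\'{c} and Nikolaus introduce a chain complex $\Cun$ generated by dendrices, and use it to define homology and cohomology with coefficients in an abelian group $A$. Their main result \cite[Theorem 6.1]{BN15} gives isomorphisms
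\[
H_*(D,A)\cong H_*(\calK(D),A) \qquad\text{and}\qquad H^*(D,A)\cong H^*(\calK(D),A).
\]

The proof in \cite{BN15}, which is the only one known to us, has two stages. First $\Cun$ is compared with its normalization by means of an acyclicity criterion, and both are shown to be left Quillen functors. This uses a description of the fibrations between stably fibrant objects. Then the induced functor of $\infty$-categories is identified using three further theorems: the equivalence of dendroidal sets with connective spectra \cite{BN14}, the universal property of connective spectra among presentable additive $\infty$-categories \cite{GGN}, and the equivalence of chain complexes with $H\Z$-modules \cite{SS}.

We prove the same statement (Theorem \ref{main}) without any of these ingredients. For a normal dendroidal set $X$ the argument has three steps.
\begin{enumerate}
\item The boundary of a tree is a horn with one face attached. By induction, a tree with $n$ vertices contributes an $n$-cell to $\calK(X)$.
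\item The spectrum of a tree has no homology in positive degrees. This forces a natural chain map from $\Cun(X)$ to the cellular complex.
\item The degeneracies of a tree span a tensor power of the chain complex of a point. Hence this chain map is an equivalence.
\end{enumerate}
Besides the basic properties of $\calK$ listed in Section \ref{sec:prelim}, the only homotopy theory needed is cellular homology. From \cite{BN15} we take only definitions.

That the skeleta of $X$ give a cell filtration of $\calK(X)$ was observed in \cite[Corollary 6.3 and Remark 6.4]{BN15} as a consequence of the main theorem. Our point is that it has a direct proof, so that the order of the deduction can be reversed. The plan is that of the uniqueness theorem of Eilenberg and Steenrod \cite{ES}, and the second step is the method of acyclic models \cite{EM}. The signs of the faces go back to \cite{GLW}. We handle them with orderings up to sign, as is usual for the bar construction of operads \cite{GK}; see also \cite{HM}, which studies a different homology theory for dendroidal objects.

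\paragraph{Organization} Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:signs} describes $\Cun$ and checks that it is a chain complex. The first two steps are carried out in Section \ref{sec:cells}, and the theorem is proved in Section \ref{sec:main}. The calculation behind the third step is postponed to Section \ref{sec:deg}.

\section{Preliminaries on dendroidal sets and spectra}\label{sec:prelim}

Let $\Omega$ be the category of finite rooted trees of \cite{MW07}. Vertices without inputs, called stumps, are allowed. We write $|T|$ for the number of vertices of $T$, $\Omega[T]$ for the presheaf represented by $T$, and $\eta$ for the one represented by the tree without vertices. For an edge $f$ let $T_f$ be the subtree formed by $f$ and everything above it.

By a \emph{face} of $T$ we always mean an elementary face. An inner face contracts an inner edge. A top face chops off a top vertex, that is, a vertex all of whose inputs are leaves. A bottom face is a subtree $T_f$, with $f$ an input of the root vertex, which contains all other vertices. The boundary $\partial\Omega[T]$ is the union of all faces, and the horn $\Lambda^F[T]$ is the union of the faces other than $F$. A dendroidal set $X$ is \emph{normal} if $\mathrm{Aut}(T)$ acts freely on $X_T$ for all $T$. Representables and subobjects of normal objects are normal.

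We use three standard facts, see \cite[Sections 2.2, 2.3 and 3.4]{Moe} and \cite[Section 4]{MW09}.
\begin{itemize}
\item[(D1)] The morphisms $S\to T$ which do not lie in $\partial\Omega[T]$ are, up to an isomorphism of $S$, exactly the composites of degeneracies.
\item[(D2)] Each face of a face $F$ of $T$ lies in a second face of $T$, so that $\Omega[F]\cap\Lambda^F[T]=\partial\Omega[F]$.
\item[(D3)] Let $X^{(n)}\subseteq X$ be generated by the dendrices with at most $n$ vertices, with $X^{(-1)}=\emptyset$. If $X$ is normal, then $X^{(n)}$ arises from $X^{(n-1)}$ by attaching one copy of $\Omega[T]$ along $\partial\Omega[T]$ for each isomorphism class of non-degenerate dendrices $x\in X_T$ with $|T|=n$.
\end{itemize}

The stable model structure \cite{BN14} is a left Bousfield localization of the model structure of \cite{CM}. Its cofibrant objects are the normal ones, and monomorphisms between them are cofibrations. We need the following properties of the functor $\calK$ to spectra.
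\begin{itemize}
\item[(K1)] $\calK$ takes stable equivalences to equivalences and preserves homotopy colimits.
\item[(K2)] $\calK(\eta)$ is equivalent to the sphere spectrum $\Sph$.
\item[(K3)] $\calK$ takes inner horn inclusions, and the inclusion $\coprod\eta\to\Omega[T]$ of the leaves of any tree, to equivalences.
\end{itemize}
Property (K1) comes with the construction: $\calK$ is a left Quillen functor to $E_\infty$-spaces with the group-completion model structure, followed by the delooping functor, which is a homotopy left adjoint (\cite[Section 5]{BN14}, \cite[Section 5]{Nik}). Property (K2) is the case of a point in \cite[Theorem 5.5]{Nik}. The maps in (K3) are stable equivalences by \cite[Theorem 2.4]{CM} and \cite[Section 5]{Nik}.

For normal $Y\subseteq X$ let $\calK(X,Y)$ be the homotopy cofibre of $\calK(Y)\to\calK(X)$. By (K1) it takes coproducts of pairs to wedges, and it does not change under pushout along a map from $Y$ to a normal dendroidal set. We refer to this as \emph{excision}.

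Finally we recall cellular homology. Let $*\simeq E_{-1}\to E_0\to E_1\to\cdots$ be a sequence of spectra with homotopy colimit $E$, such that each homotopy cofibre $E_n/E_{n-1}$ is a wedge of copies of $\Sigma^n\Sph$. The groups $W_n=H_n(E_n/E_{n-1},\Z)$ and the connecting maps of triples form a chain complex $W$, and there are isomorphisms
\begin{equation}\label{cellular}
H_*(W\otimes A)\cong H_*(E,A),\qquad H^*(\Hom(W,A))\cong H^*(E,A),
\end{equation}
natural in the sequence and in $A$. The proof is the same as for CW complexes \cite[Theorems 2.35 and 3.5]{Hatcher}.

\section{Signs and the chain complex}\label{sec:signs}

We group the faces of a tree $T$ according to the vertex which they remove. For a vertex $v$ define formal sums of faces $a_vT$ and $b_vT$ as follows.
\begin{itemize}
\item If $v$ is the root vertex, $a_vT$ is the sum of the bottom faces. Otherwise $a_vT$ is the face contracting the output of $v$, and the merged vertex keeps the name of the lower vertex.
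\item If $v$ is a top vertex, $b_vT$ is the face chopping off $v$. Otherwise $b_vT=0$.
\end{itemize}
The vertices of each of these faces are named by the vertices of $T$ other than $v$. We put $\delta_v=a_v-b_v$.

\begin{definition}
The abelian group $\Cun(X)_n$ has generators $[T,o,x]$, where $T$ is a tree with $n$ vertices, $o=(v_0,\dots,v_{n-1})$ is an ordering of its vertices and $x\in X_T$. The relations are
\[
[T,o,x]=\sgn(o',\tau^*o)\,[T',o',\tau^*x]
\]
for isomorphisms $\tau\colon T'\to T$, where $\sgn$ is the sign of the permutation relating two orderings. The differential is
\[
d[T,o,x]=\sum_{k=0}^{n-1}(-1)^k\,[\delta_{v_k}T,\ o\setminus v_k,\ x],
\]
where the bracket is additive in the first entry and $x$ is restricted to each face.
\end{definition}

Interchanging two consecutive entries of $o$ changes the sign of the term belonging to each vertex $v$: through $(-1)^k$ if $v$ is one of the two, and through $o\setminus v$ otherwise. The formula is also invariant under isomorphisms of ordered trees, so $d$ is well defined. If $X$ is normal, then $\Cun(X)$ is free with one generator for each isomorphism class of dendrices.

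\begin{remark}
This is the complex of \cite[Sections 3 and 4]{BN15}. There one uses only the depth-first orderings given by planar structures, which yields the same groups since every tree has a planar structure. The depth-first ordering of a face is obtained by omitting the removed vertex. The signs are also the same: $+1$ for a bottom face, $(-1)^k$ for the inner edge below $v_k$, and $(-1)^{k+1}$ for a top vertex $v_k$.
\end{remark}

\begin{lemma}
We have $d^2=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\delta_u\delta_vT=\delta_v\delta_uT$ for $u\neq v$. This is clear if $u$ and $v$ are not adjacent, since removing one does not affect the edges at the other. So let the output $e$ of $v$ be an input of $u$. Then $b_uT=0$. Moreover $b_ua_vT=b_ub_vT$, since either both sides vanish or both chop off $u$ and $v$. It remains to see that
\[
a_ua_vT-a_ub_vT=a_va_uT-b_va_uT.
\]
If $u$ is not the root vertex, this holds term by term. If it is, consider the subtrees $T_f$ which contain all vertices other than $u$ and $v$. Let $I$ be the sum of those for which $f$ is an input of $v$, and $J$ the sum of those for which $f\neq e$ is an input of $u$. Let $R$ be the edge $e$ if $|T|=2$, and $0$ otherwise. Then the equation reads $(I+J)-(J+R)=I-R$.
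\end{proof}

As in \cite{BN15}, for an arbitrary dendroidal set $D$ we take a cofibrant replacement $\tilde D\to D$, which can be chosen functorially, and set
\[
H_*(D,A)=H_*(\Cun(\tilde D)\otimes A),\qquad H^*(D,A)=H^*(\Hom(\Cun(\tilde D),A)).
\]
We do not assume that these groups are independent of the replacement. This will follow from Theorem \ref{main}, whose proof applies to any choice.

\section{The cells of the associated spectrum}\label{sec:cells}

All dendroidal sets in this section are normal. Write $h_*(X)$ and $h_*(X,Y)$ for the integral homology of $\calK(X)$ and $\calK(X,Y)$. The groups
\[
W_n(X)=h_n(X^{(n)},X^{(n-1)})
\]
and the connecting maps $d^W$ of triples form a chain complex $W(X)$. It is functorial in $X$, because all maps preserve skeleta.

Call a face $F$ of $T$ \emph{good} if it is inner, or if $T$ is a corolla and $F$ is its root edge. Every tree with at least one vertex has a good face, and for a good face $\calK(\Omega[T],\Lambda^F[T])$ is trivial by (K3).

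\begin{lemma}\label{spheres}
If $|T|=n$, then $\calK(\Omega[T],\partial\Omega[T])\simeq\Sigma^n\Sph$.
\end{lemma}

\begin{proof}
For $n=0$ this is (K2). For $n\geq1$ choose a good face $F$. The connecting map of the triple $\Lambda^F[T]\subseteq\partial\Omega[T]\subseteq\Omega[T]$ and excision, which applies by (D2), give equivalences
\begin{equation}\label{horn}
\calK(\Omega[T],\partial\Omega[T])\xrightarrow{\ \simeq\ }\Sigma\calK(\partial\Omega[T],\Lambda^F[T])\xleftarrow{\ \simeq\ }\Sigma\calK(\Omega[F],\partial\Omega[F]).
\end{equation}
The claim follows by induction.
\end{proof}

By (D3) and excision, $\calK(X^{(n)},X^{(n-1)})$ is therefore a wedge of $n$-spheres, and
\begin{equation}\label{sum}
W_n(X)\cong\bigoplus_{(T,x)}W_n(\Omega[T]),\qquad W_n(\Omega[T])\cong\Z,
\end{equation}
where $(T,x)$ runs through representatives of the non-degenerate dendrices with $n$ vertices. By (K1), $\calK(X)$ is the homotopy colimit of the $\calK(X^{(n)})$. So \eqref{cellular} applies to $W(X)$ and $E=\calK(X)$.

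We need two facts about the differential $d^W$.

\begin{lemma}\label{incidence}
Let $|T|=n$ and let $F$ be a good face of $T$. Then the $F$-component of
\[
d^W\colon W_n(\Omega[T])\longrightarrow W_{n-1}(\Omega[T])\cong\bigoplus_{G\text{ face of }T}W_{n-1}(\Omega[G])
\]
is an isomorphism. In particular this map $d^W$ is injective.
\end{lemma}

\begin{proof}
We have $\Omega[T]^{(n-1)}=\partial\Omega[T]$ and $\Omega[T]^{(n-2)}\subseteq\Lambda^F[T]$. The resulting map $W_{n-1}(\Omega[T])\to h_{n-1}(\partial\Omega[T],\Lambda^F[T])$ kills the summands with $G\neq F$. It is an isomorphism on the summand of $F$ by the second arrow of \eqref{horn}. Its composite with $d^W$ is induced by the first arrow of \eqref{horn}.
\end{proof}

Fix a generator of $h_0(\eta)\cong\Z$. Each edge $e$ of a tree $T$ then has a class $\langle e\rangle\in h_0(\Omega[T])$. By (K1)--(K3), $h_*(\Omega[T])$ is concentrated in degree $0$, where it is free on the classes of the leaves.

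\begin{lemma}\label{corolla}
If $C$ is a corolla with root $r$, then $\langle r\rangle$ is the sum of the classes of the leaves.
\end{lemma}

\begin{proof}
For the unary corolla $C_1$ this holds because the degeneracy $\Omega[C_1]\to\eta$ identifies the two edges and is an isomorphism on $h_0$. For the corolla without leaves it holds because $h_0$ vanishes. In general write $\langle r\rangle=\sum_l m_l\langle l\rangle$. Fix a leaf $l$ and let $U$ be the tree obtained from $C$ by putting stumps on all other leaves. The outputs of the stumps have class zero, so $\langle r\rangle=m_l\langle l\rangle$ in $h_0(\Omega[U])=\Z\langle l\rangle$. Contracting all inner edges gives a map $C_1\to U$ with edges $l$ and $r$, so $m_l=1$.
\end{proof}

\begin{proposition}\label{chainmap}
There is a natural chain map $\varphi\colon\Cun(X)\to W(X)$ such that $\varphi[T,o,\id]$ generates $W_{|T|}(\Omega[T])$ for every tree $T$ and every ordering $o$.
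\end{proposition}

\begin{proof}
In degree $0$ we send $x\colon\eta\to X$ to the image of the fixed generator. Let $n\geq1$ and assume that $\varphi$ has been constructed in degrees below $n$. For $|T|=n$ consider
\[
z=\varphi\, d[T,o,\id]\in W_{n-1}(\Omega[T]).
\]
This is a cycle, and its class in $H_{n-1}(W(\Omega[T]))\cong h_{n-1}(\Omega[T])$ vanishes. Indeed, for $n\geq2$ the group is zero, and for $n=1$ this is Lemma \ref{corolla}. By Lemma \ref{incidence} there is thus exactly one $c_{T,o}\in W_n(\Omega[T])$ with $d^Wc_{T,o}=z$. We put
\[
\varphi[T,o,x]=x_*c_{T,o}\qquad\text{for }x\colon\Omega[T]\to X.
\]
For an isomorphism $\tau\colon T'\to T$ the elements $c_{T,o}$ and $\sgn(o',\tau^*o)\,\tau_*c_{T',o'}$ have the same boundary, so they are equal. Hence $\varphi$ is well defined in degree $n$. It is natural and commutes with the differentials by construction.

Finally let $F$ be a good face, removing the vertex $v$. The $F$-component of $z$ is $\pm\varphi[F,o\setminus v,\id]$, which is a generator by induction. So $c_{T,o}$ is a generator by Lemma \ref{incidence}.
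\end{proof}

\section{Comparison of the homology groups}\label{sec:main}

\begin{proposition}\label{equivalence}
For every normal dendroidal set $X$ the map $\varphi\colon\Cun(X)\to W(X)$ is a chain homotopy equivalence.
\end{proposition}

\begin{proof}
Put $Q(T)=\Cun(\Omega[T])/\Cun(\partial\Omega[T])$. By (D3), \eqref{sum} and naturality, the map
\[
\Cun(X^{(n)})/\Cun(X^{(n-1)})\longrightarrow W(X^{(n)})/W(X^{(n-1)})
\]
induced by $\varphi$ is a direct sum of maps $Q(T)\to W_n(\Omega[T])$, where $|T|=n$ and the target is placed in degree $n$. By Lemma \ref{degeneracies} below, the homology of $Q(T)$ is infinite cyclic on the class of $[T,o,\id]$. So these maps are quasi-isomorphisms by Proposition \ref{chainmap}.

By induction and the five lemma, $\varphi$ is a quasi-isomorphism for every $X^{(n)}$. The same follows for $X$, since in degrees at most $n$ both complexes depend only on $X^{(n)}$. A quasi-isomorphism of non-negatively graded complexes of free abelian groups is a chain homotopy equivalence.
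\end{proof}

\begin{thm}[Ba\v{s}i\'{c}--Nikolaus]\label{main}
For every dendroidal set $D$ and every abelian group $A$ there are isomorphisms
\[
H_*(D,A)\cong H_*(\calK(D),A)\qquad\text{and}\qquad H^*(D,A)\cong H^*(\calK(D),A),
\]
natural in $D$ and in $A$.
\end{thm}

\begin{proof}
The functors $-\otimes A$ and $\Hom(-,A)$ preserve chain homotopy equivalences. Hence Proposition \ref{equivalence}, \eqref{cellular} and (K1) give natural isomorphisms
\[
H_*(\Cun(\tilde D)\otimes A)\cong H_*(W(\tilde D)\otimes A)\cong H_*(\calK(\tilde D),A)\cong H_*(\calK(D),A),
\]
and likewise in cohomology.
\end{proof}

The normalized complex $\Ch(X)$ of \cite{BN15} is the quotient of $\Cun(X)$ by the degenerate dendrices. We have not needed it, but the proof identifies it as well.

\begin{corollary}
For normal $X$ the map $\varphi$ induces a natural isomorphism of chain complexes $\Ch(X)\cong W(X)$. In particular $\Cun(X)\to\Ch(X)$ is a chain homotopy equivalence.
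\end{corollary}

\begin{proof}
A degenerate dendrex with $n$ vertices lies in $X^{(n-1)}$, and $W_n(X^{(n-1)})=0$. So $\varphi$ kills it. The non-degenerate generators are sent to a basis by \eqref{sum} and Proposition \ref{chainmap}.
\end{proof}

\section{The degeneracies of a tree}\label{sec:deg}

It remains to prove the combinatorial lemma used in Proposition \ref{equivalence}. Let
\[
P=\bigl(\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\Z\xleftarrow{\ 0\ }\cdots\bigr)
\]
be the unnormalized chain complex of a point. Its differential in degree $k\geq1$ is $\sum_{j=0}^k(-1)^j$, and the inclusion $\Z\to P$ in degree $0$ is a chain homotopy equivalence.

\begin{lemma}\label{degeneracies}
Let $T$ be a tree with $n$ vertices and $m$ edges. Then $Q(T)$ is isomorphic to the $n$-fold shift of $P^{\otimes m}$. Its homology is a single copy of $\Z$ in degree $n$, generated by $[T,o,\id]$.
\end{lemma}

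\begin{proof}
Number the edges $e_1,\dots,e_m$. For $k\in\mathbb{N}_0^m$ let $T(k)\to T$ be the composite of degeneracies whose source has $k_i$ new unary vertices on $e_i$. Order the vertices of $T(k)$ by listing those of $T$ in the order $o$, then the new ones on $e_1$ from bottom to top, then those on $e_2$, and so on. By (D1) the resulting generators $[k]$ form a basis of $Q(T)$, and $[0]=[T,o,\id]$.

A face of $T(k)$ which deletes one of the $k_i+1$ copies of an edge $e_i$ with $k_i\geq1$, and is obtained by absorbing or chopping off a new vertex, is isomorphic over $T$ to $T(k-1_i)$. Here $1_i$ is the $i$-th unit vector. Every other face misses an edge of $T$ or factors through a top face of $T$, so it vanishes in $Q(T)$.

Fix $i$ with $k_i\geq1$. The new vertices $u_0,\dots,u_{k_i-1}$ on $e_i$ occupy the positions $N,\dots,N+k_i-1$, where $N=n+k_1+\dots+k_{i-1}$. The output of $u_j$ is deleted by $a_{u_j}$, which contributes $(-1)^{N+j}[k-1_i]$ to $d[k]$. There remains the uppermost copy of $e_i$, which is the input of $u=u_{k_i-1}$.
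\begin{itemize}
\item If $e_i$ is a leaf, this copy is deleted by $b_u$, with sign $-(-1)^{N+k_i-1}$.
\item If $e_i$ is the output of a vertex $v$ of $T$, it is deleted by $a_v$, which merges $v$ into $u$. Interchange $u$ and $v$ in the ordering, at the cost of a sign. Now $v$ is in position $N+k_i-1$, and omitting it leaves the chosen ordering of $T(k-1_i)$. So the sign is again $-(-1)^{N+k_i-1}$.
\end{itemize}
Altogether
\[
d[k]=(-1)^n\sum_{i\,:\,k_i\geq1}(-1)^{k_1+\dots+k_{i-1}}\Bigl(\sum_{j=0}^{k_i}(-1)^j\Bigr)[k-1_i].
\]
This is the differential of the $n$-fold shift of $P^{\otimes m}$. The last claim follows since $\Z\to P^{\otimes m}$ is a chain homotopy equivalence.
\end{proof}

\end{document}
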